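# Subgame perfect equilibria in weighted reachability games: PSPACE-complete in general, NP-complete for two players

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brihaye, Bruyère, Goeminne, Raskin and van den Bogaard proved that the constraint problem for subgame perfect equilibria (SPEs) in quantitative reachability games is PSPACE-complete. In their model every edge costs 1 to every player. We extend their theorem to player-specific integer weights written in binary, assuming only that no cycle is negative. Cycles of weight zero are allowed, and an SPE always exists. We also show that the problem is NP-complete for every fixed number $p\ge2$ of players, both in the weighted model and in the original one. If negative cycles are allowed, the problem is undecidable for three players.

## 1. Introduction

### The problem

A *weighted reachability game* consists of:

- a finite directed graph $(V,E)$ in which every vertex has a successor, and an initial vertex $v_0$;
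- players $1,\dots,p$, and an owner $o(v)$ for each vertex $v$;
- for each player $i$, a target set $F_i\subseteq V$ and weights $w_i:E\to\mathbb Z$ written in binary.

The owner of the current vertex chooses the next one. For an infinite play, $\mathrm{Cost}_i$ is the total $w_i$-weight up to the first visit to $F_i$, or $\infty$ if there is no such visit. Strategies are pure and may depend on the whole history. A strategy profile is an *SPE* if, after every history, no player can lower his cost by changing only his own strategy.

The *constraint problem* asks, given a game and $a,b\in(\mathbb Z\cup\{\pm\infty\})^p$, whether some SPE has an outcome with $a_i\le\mathrm{Cost}_i\le b_i$ for all $i$.

The game has *unit weights* if every $w_i$ is identically 1. It is *conservative* if no cycle has negative $w_i$-weight for any $i$. Games with nonnegative weights are conservative.

### Previous results

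With unit weights, an SPE always exists [2]. The constraint problem is decidable [3] and is PSPACE-complete [1]. To my knowledge, [1] is still the best result for these games; see the recent overview in [4]. Its hardness proof uses an unbounded number of players, so it does not determine the complexity for any fixed number.

The results for neighbouring models do not cover our setting.

- The constraint problem is NP-complete for parity and mean-payoff games and undecidable for energy games. These results of Brice, Raskin and van den Bogaard are collected in [5].
- It is EXPTIME-complete for games with finitely many payoffs defined by parity automata [6].
- For the classical Boolean objectives, including reachability, the version for weak SPEs is polynomial when the number of players is fixed [7].
- Weighted reachability games are studied in [8] for Nash and Pareto rationality. Non-cooperative synthesis, a different problem, is shown there to be undecidable with integer weights.

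The existence proof of [2] uses continuity of the costs, which fails when cycles of weight zero are allowed. Beyond continuity, $\varepsilon$-SPEs exist for bounded lower-semicontinuous payoffs [9], and exact SPEs exist in deterministic games with nonnegative terminal rewards [10].

### New results

Let $\tau\le p$ be the number of distinct sets among $F_1,\dots,F_p$.

**Theorem A.** For conservative games:

1. an SPE always exists;
2. the constraint problem is in PSPACE, and hence PSPACE-complete;
3. the constraint problem is solvable in nondeterministic time $2^{O(\tau)}\cdot\mathrm{poly}(\text{input size})$.

In particular, the problem is in NP for any fixed number of players, and for any number of players who share a target.

**Theorem B.** For two-player games with unit weights, it is NP-hard to decide whether some SPE has $\mathrm{Cost}_2\le1$.

**Theorem C.** For three-player games with weights in $\{-1,0,1\}$, it is undecidable whether some SPE has $\mathrm{Cost}_i\le0$ for all $i$.

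Adding players who own no vertices extends Theorems B and C to larger $p$. This gives the following table, in which the bold entries are new.

| Weights | $p=2$ | fixed $p\ge3$ | $p$ part of the input |
|---|---|---|---|
| unit | **NP-complete** | **NP-complete** | PSPACE-complete [1] |
| nonnegative or conservative | **NP-complete** | **NP-complete** | **PSPACE-complete** |
| arbitrary integers | left open | **undecidable** | **undecidable** |

The only result of [1] that we use is PSPACE-hardness for unit weights. We also borrow its ideas of an extended graph and an iterated labelling. We replace its compactness argument and its counter graph by a direct existence proof, a pumping lemma and succinct certificates.

## 2. SPE outcomes

In this section the weights are arbitrary integers.

Let $\mathcal F=\{F_1,\dots,F_p\}$ and $T(v)=\{F\in\mathcal F:v\in F\}$. The *extended graph* $X$ has as *states* the pairs $(v,I)$ with $T(v)\subseteq I\subseteq\mathcal F$. The owner of $(v,I)$ is $o(v)$ and its *region* is $I$. Player $i$ is *done* at $(v,I)$ if $F_i\in I$.

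Each edge $(v,v')\in E$ gives edges $(v,I)\to(v',I\cup T(v'))$. Such an edge has $w_i$-weight $0$ if $i$ is done at its source, and $w_i(v,v')$ otherwise. Regions can only grow along edges.

From now on, *paths* are infinite and *walks* are finite. For a path $\rho=\rho_0\rho_1\cdots$ of $X$, let $c_i(\rho)$ be its total $w_i$-weight if $i$ is eventually done, and $\infty$ otherwise. For every $t$,
$$c_i(\rho)=w_i(\rho_0\cdots\rho_t)+c_i(\rho_{\ge t}).$$

The original game is the game on $X$ with costs $c_i$, started at $x_0=(v_0,T(v_0))$. The subgame after a history ending in $x$ is the game started at $x$, up to additive constants. Let $\mathcal O(x)$ be the set of SPE outcomes of the game started at $x$, and let $\mathcal O=\bigcup_x\mathcal O(x)$.

A set $\mathcal Q$ of paths is *self-enforcing* if, for every $\rho\in\mathcal Q$, every $t$, and every successor $y\ne\rho_{t+1}$ of $\rho_t$, some $\pi\in\mathcal Q$ starting at $y$ satisfies
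$$c_i(\rho_{\ge t})\le w_i(\rho_t,y)+c_i(\pi),\qquad i=o(\rho_t).\tag{1}$$
The next lemma is a form of the self-generation principle for repeated games [11].

**Lemma 1.** The set $\mathcal O$ is closed under suffixes and is the largest self-enforcing set.

*Proof.* An SPE restricted to a subgame is an SPE, so $\mathcal O$ is closed under suffixes. It is self-enforcing because we can take for $\pi$ the outcome of the SPE after the history $\rho_0\cdots\rho_ty$.

Now let $\mathcal Q$ be self-enforcing and $\rho\in\mathcal Q$. Define a profile $\sigma$ in which the players follow a current plan, initially $\rho$. Whenever a player leaves the plan, it is replaced by a path $\pi$ given by (1). Then no deviation consisting of a single move is profitable, after any history.

Suppose that player $i$ has a profitable deviation after some history, and let $\xi$ be the resulting play. Its cost is finite, so $i$ is done at some position $k$ beyond that history. Let $\gamma_t$ be his cost when $\xi$ is followed up to position $t$ and $\sigma$ is followed afterwards. From the end of the history on, each step of $\xi$ either agrees with $\sigma$ or is a deviating move of $i$. In both cases $\gamma_t\le\gamma_{t+1}$. Since $\gamma_k=c_i(\xi)$, the deviation is not profitable, a contradiction. Thus $\sigma$ is an SPE with outcome $\rho$. ∎

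## 3. Labels and existence

### Reduction to nonnegative weights

For a conservative game we use potentials, as in [12]. Let $h_i(v)$ be the least $w_i$-weight of a possibly empty walk of $(V,E)$ ending in $v$. These numbers are computable in polynomial time and satisfy $h_i(v)\le h_i(u)+w_i(u,v)$. Put $H=\max_{i,v}|h_i(v)|$ and
$$w_i'(u,v)=\begin{cases}w_i(u,v)+h_i(u)-h_i(v)&\text{if }v\notin F_i,\\ w_i(u,v)+h_i(u)+H&\text{if }v\in F_i.\end{cases}$$
These weights are nonnegative. If $v_0\notin F_i$, every finite cost of player $i$ is shifted by the constant $h_i(v_0)+H$. If $v_0\in F_i$, his cost remains $0$. So the SPEs are unchanged, and we shift the thresholds accordingly.

In Sections 3–5 we therefore assume that **all weights are nonnegative**.

### Labels

Labels take values in the well-ordered set
$$D=\{0<1<2<\dots<\mathsf{fin}<\infty\}.$$
Labels in $\mathbb N$ are called *numerical*. The constraint $c\le\mathsf{fin}$ says that the cost $c$ is finite. Adding an integer leaves $\mathsf{fin}$ and $\infty$ unchanged. Suprema are taken in $D$, so an unbounded set of natural numbers has supremum $\mathsf{fin}$.

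The value $\mathsf{fin}$ is unnecessary in [1], where a compactness argument shows that all relevant suprema are attained. With zero weights they need not be.

**Example.** Player 1 moves from $x$ to a trap or to $y$. Player 2 moves from $y$ to a sink $\top$ or to $z$. Player 3 loops at $z$ or moves to $\top$. Let $F_1=F_2=\{\top\}$ and $F_3=\emptyset$. All weights are zero except $w_1(z,z)=1$. The SPE outcomes from $y$ give player 1 every finite cost, but never $\infty$. So no SPE moves from $x$ to the trap, although no numerical bound holds at $x$.

Given $\lambda:X\to D$, a path $\rho$ is *$\lambda$-consistent* if $c_{o(\rho_t)}(\rho_{\ge t})\le\lambda(\rho_t)$ for all $t$. Let $P_\lambda(x)$ be the set of such paths starting at $x$. Define
$$M_i^\lambda(y)=\sup\{c_i(\pi):\pi\in P_\lambda(y)\}.$$
For a state $x$ with owner $i$ and a successor $y$, define
$$d_\lambda(x,y)=w_i(x,y)+M_i^\lambda(y),\qquad \Phi_\lambda(x)=\min_{x\to y}d_\lambda(x,y).$$

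**Lemma 2.** If every $P_\lambda(x)$ is nonempty and $\lambda\le\Phi_\lambda$, then every $\lambda$-consistent path belongs to $\mathcal O$.

*Proof.* Let $\rho$ be consistent, $i=o(\rho_t)$, and $y$ a successor of $\rho_t$. Then $c_i(\rho_{\ge t})\le w_i(\rho_t,y)+M_i^\lambda(y)$. If the supremum is attained, a path attaining it satisfies (1). Otherwise it equals $\mathsf{fin}$. Then $c_i(\rho_{\ge t})$ is finite, and a sufficiently costly path of $P_\lambda(y)$ satisfies (1). So the consistent paths form a self-enforcing set, and Lemma 1 applies. ∎

The *update procedure* starts with $\lambda\equiv\infty$. While some state $x$ has $\Phi_\lambda(x)<\lambda(x)$, it picks one such state and replaces $\lambda(x)$ by $\Phi_\lambda(x)$.

**Lemma 3.** The procedure terminates, and all sets $P_\lambda(x)$ are nonempty throughout. The final labelling $\lambda^*$ does not depend on the order of the updates. It satisfies $\lambda^*=\Phi_{\lambda^*}$ and $P_{\lambda^*}(x)=\mathcal O(x)$ for all $x$.

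*Proof.* The procedure terminates because $X$ is finite and $D$ is well ordered.

*SPE outcomes stay consistent.* Suppose that all paths of $\mathcal O$ are $\lambda$-consistent, and let $\rho\in\mathcal O$ have $\rho_t=x$. By Lemma 1, $c_{o(x)}(\rho_{\ge t})\le d_\lambda(x,y)$ for every successor $y$ of $x$. For $y=\rho_{t+1}$ this follows from closure under suffixes, and otherwise from (1). So $\rho$ remains consistent after an update at $x$.

*Consistent paths exist.* Call an edge $x\to y$ *$\lambda$-safe* if $d_\lambda(x,y)\le\lambda(x)$. Prefixing a safe edge to a consistent path gives a consistent path. We maintain a choice $s(x)$ of a successor of each state, with the following invariant:

> Every edge $x\to s(x)$ is $\lambda$-safe, and the path that follows $s$ from any state is $\lambda$-consistent.

Initially any $s$ works. Consider an update from $\lambda$ to $\lambda'$ at a state $x$ with owner $i$. Choose a successor $y$ minimizing $d_\lambda(x,y)$, taking $y=s(x)$ if possible. Let $s'$ agree with $s$ except that $s'(x)=y$.

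We claim that if $y\ne s(x)$, then the $s$-path from $y$ avoids $x$. Otherwise there is a walk of safe edges that starts at $y$ and ends with the edge $x\to s(x)$. Prefix this walk to the paths of the nonempty set $P_\lambda(s(x))$. As weights are nonnegative, we obtain
$$d_\lambda(x,y)\ge M_i^\lambda(y)\ge w_i(x,s(x))+M_i^\lambda(s(x))=d_\lambda(x,s(x)).$$
So $s(x)$ is also a minimizer, contrary to the choice of $y$.

Thus, whether or not $y=s(x)$, the $s'$-path $\pi$ from $y$ equals the $s$-path from $y$ and is $\lambda$-consistent. Every $s'$-path either is an $s$-path or consists of finitely many $\lambda$-safe edges followed by $\pi$. Hence it is $\lambda$-consistent. At each visit to $x$ its suffix is $x\pi$, and
$$c_i(x\pi)\le d_\lambda(x,y)=\lambda'(x).$$
So it is also $\lambda'$-consistent. Finally, $d_{\lambda'}\le d_\lambda$ shows that all edges of $s'$ are $\lambda'$-safe. The invariant is preserved.

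*The final labelling.* At termination $\lambda\le\Phi_\lambda$, and the safe edges give $\Phi_\lambda\le\lambda$. Lemma 2 and the first part of this proof give $P_\lambda(x)=\mathcal O(x)$. So $\lambda=\Phi_\lambda$ is determined by $\mathcal O$. ∎

In particular $\mathcal O(x_0)\ne\emptyset$, which proves Theorem A(1).

## 4. Labels have polynomially many bits

Let $n=|V|$, let $W\ge1$ be an integer bounding all weights, and put
$$\Gamma=4npW,\qquad K=\Gamma^{n(\tau+1)},\qquad B=\Gamma(K+1).$$
For the least such $W$, these numbers have polynomially many bits.

**Lemma 4 (pumping).** Let $k\in\mathbb N$ and $\rho\in P_\lambda(x)$, and suppose that all numerical labels on $\rho$ are at most $k$. If $c_i(\rho)\ge3npW(k+1)$, then $M_i^\lambda(x)\ge\mathsf{fin}$.

*Proof.* We may assume that $c_i(\rho)$ is finite. For each player $j$, let $t_j$ be the first position, if any, whose state is owned by $j$ and has a numerical label. Call step $t$, from $\rho_t$ to $\rho_{t+1}$, *critical* if at least one of the following holds:

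- it changes the region;
- $t=t_j$ for some $j$;
- for some $j$, we have $t>t_j$ and the step has positive $w_j$-weight.

By consistency, the total $w_j$-weight from position $t_j$ on is at most $k$. So the number $C$ of critical steps is at most $p(k+2)$. The other steps form at most $C+1$ consecutive blocks, each within one region.

If every block had fewer than $n$ steps of positive $w_i$-weight, then
$$c_i(\rho)\le W\bigl(C+(n-1)(C+1)\bigr)<Wn(C+1)\le3npW(k+1),$$
contrary to the hypothesis. So some block has $n$ such steps. Consider their $n$ starting positions and the end position of the last one. A region has at most $n$ states, so two of these positions, say $u<u'$, carry the same state. The cycle $\rho_u\cdots\rho_{u'}$ has positive $w_i$-weight and no critical step.

Insert any finite number of extra copies of this cycle. The same players are eventually done, so all constraints with label $\mathsf{fin}$ or $\infty$ still hold. For a player $j$ with $t_j$ defined, step $t_j$ is not on the cycle, so there are two cases.

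- If $t_j<u$, the cycle has $w_j$-weight zero.
- If $t_j\ge u'$, all numerical constraints of $j$ occur after the inserted copies.

In both cases the numerical constraints of $j$ still hold. We obtain consistent paths from $x$ with arbitrarily large $c_i$. ∎

Call a labelling *small* if all its numerical labels are at most $K$.

The value $\Phi_\lambda(x)$ depends only on labels in regions that contain the region of $x$. We may therefore run the procedure *region by region*: take the regions in order of nonincreasing cardinality, and update within each one until no update applies there. A finished region never needs another update.

**Lemma 5.** Every labelling in a region-by-region run is small. In particular, $\lambda^*$ is small.

*Proof.* While region $I$ is being processed, let $k$ be the largest current numerical label in the regions $J\supseteq I$, or $0$ if there is none. We show by downward induction on $|I|$ that
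$$k+1\le\Gamma^{n(\tau+1-|I|)}$$
throughout. At the start, $I$ has no numerical labels, so the induction hypothesis gives $k+1\le\Gamma^{n(\tau-|I|)}$. This also holds for $I=\mathcal F$, where $k=0$.

Updating a label that is already numerical does not increase $k$. Suppose that a label becomes numerical for the first time. Its value is $w_i(x,y)+M_i^\lambda(y)$ with $M_i^\lambda(y)\in\mathbb N$. By Lemma 4, this is less than $W+3npW(k+1)\le\Gamma(k+1)$. So $k+1$ grows by a factor of at most $\Gamma$. This happens at most $n$ times in region $I$, which proves the bound. ∎

For small $\lambda$ with $P_\lambda(y)\ne\emptyset$, the definitions and Lemma 4 give
$$\begin{aligned}
M_i^\lambda(y)\ge m&\iff\exists\pi\in P_\lambda(y):\ c_i(\pi)\ge m\qquad(m\in\mathbb N\cup\{\infty\}),\\
M_i^\lambda(y)\ge\mathsf{fin}&\iff\exists\pi\in P_\lambda(y):\ c_i(\pi)\ge B.
\end{aligned}\tag{2}$$
Thus a single path witnesses any lower bound on $M_i^\lambda(y)$, even when the supremum is not attained.

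## 5. The algorithms

A *query* $(x,a,b)$ asks whether some $\rho\in P_\lambda(x)$ satisfies $a_j\le c_j(\rho)\le b_j$ for all $j$.

**Lemma 6.** For small $\lambda$, a query has a positive answer if and only if it has a certificate of size polynomial in the sizes of the game and of $a,b$. A certificate can be checked in polynomial time, given the labels of at most $n(\tau+1)$ states, all reachable from $x$.

*Proof.* A certificate consists of the following data.

1. Distinct states $x=z_1,\dots,z_m$, with $m\le n(\tau+1)$, such that $z_m$ has a successor among them.
2. For each $k<m$, the vector $f_k$ of edge multiplicities, in binary, of a walk from $z_k$ to $z_{k+1}$ whose edges all have their source in $\{z_1,\dots,z_k\}$.

By Euler's theorem, a nonnegative integer vector counts the edges of a walk from $z_k$ to $z_{k+1}$ exactly when it is a flow of value one from $z_k$ to $z_{k+1}$ with weakly connected support. So item 2 can be checked in polynomial time.

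Put $C_{j,k}=\sum_{l=k}^{m-1}\sum_ef_l(e)w_j(e)$ if $j$ is done at $z_m$, and $C_{j,k}=\infty$ otherwise. The certificate must satisfy, for all $j$ and $k$,
$$a_j\le C_{j,1}\le b_j,\qquad C_{o(z_k),k}\le\lambda(z_k).\tag{3}$$

Given a certificate, concatenate the walks and then continue forever inside $\{z_1,\dots,z_m\}$. This is possible because each of these states has a successor in the set. All their regions are contained in that of $z_m$, so the continuation stays in the region of $z_m$. Hence $C_{j,k}$ is the remaining cost of $j$ at the first visit to $z_k$. Remaining costs never increase along a path, so consistency need only be checked at first visits. By (3), the path answers the query.

Conversely, given a path answering the query, list its states in order of first visit and cut it at these visits. It meets at most $\tau+1$ regions, so this gives a certificate, possibly with very large multiplicities. Fix the states and the supports of the $f_k$. The remaining conditions form a feasible integer linear program of polynomial size. Every feasible integer linear program has a solution of bit-size polynomial in its own size [13]. ∎

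**Proof of Theorem A(3).** As in the algorithms for parity and mean-payoff games [5], we guess the labelling. Guess a small $\lambda$ on the at most $n2^\tau$ states, together with certificates for the following statements:

- $P_\lambda(y)\ne\emptyset$ for every state $y$;
- $\lambda(x)\le d_\lambda(x,y)$ for every edge $x\to y$;
- the query $(x_0,a,b)$ has a positive answer.

By (2), each statement of the second kind also amounts to a positive answer to one query of polynomial size. Lemma 6 gives the time bound. If all checks succeed, Lemma 2 provides the required SPE. If such an SPE exists, the guess $\lambda=\lambda^*$ succeeds by Lemmas 3 and 5. ∎

**Proof of Theorem A(2).** We define a deterministic recursive routine $\mathrm{Labels}(I)$ that returns the restriction of $\lambda^*$ to region $I$. It stores the at most $n$ current labels of $I$ and carries out the processing of $I$ in a region-by-region run. By Lemma 5, these labels take polynomial space.

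To evaluate $M_i^\lambda(y)$, the routine uses (2), trying the lower bounds $\infty,B,B-1,\dots,0$ in turn. It answers each query by enumerating the certificates of Lemma 6. Checking a certificate requires only labels in regions $J\supseteq I$. For $J=I$, the routine reads its own table. For $J\supsetneq I$, it calls $\mathrm{Labels}(J)$ and afterwards reuses the space.

Each level of the recursion uses polynomial space, and the depth is at most $\tau+1$. Finally, answer the query $(x_0,a,b)$ for $\lambda^*$ in the same way. By Lemma 3, this decides the constraint problem. PSPACE-hardness already holds for unit weights [1]. ∎

## 6. Two players and unit weights: proof of Theorem B

We reduce from 3SAT. The game will contain a ring of modules, one per clause. Each module takes a worst equilibrium cost from the previous module and rounds it down to a number that satisfies its clause. A separate gadget keeps these costs finite. A cost above 5 then survives around the ring exactly when one number satisfies all clauses.

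### Notation and basic vertices

Write $\bar\imath=3-i$. Identify a vertex $v$ with the state $(v,T(v))$, and let $M_i(v)$ be the supremum of $c_i$ over $\mathcal O(v)$. Lemma 3 gives the following rule.

**(R)** *Let $v$ be owned by $i$ and lie in no target, and let $\rho$ start at a successor of $v$. Then $v\rho\in\mathcal O$ if and only if $\rho\in\mathcal O$ and $c_i(\rho)\le M_i(y)$ for every successor $y$ of $v$.*

The game contains the following vertices, for $i=1,2$.

| Vertex | Owner | Targets containing it | Successors |
|---|---|---|---|
| $e_0$ | 1 | $F_1,F_2$ | $e_0$ |
| $e_k$, $1\le k\le5$ | 1 | none | $e_{k-1}$ |
| $f_i$ | $i$ | $F_i$ | $f_i,\ e_2$ |
| $u_i$ | $\bar\imath$ | none | $u_i,\ u_i'$ |
| $u_i'$ | $i$ | $F_i$ | $u_i'$ |

Every path from $f_i$ or $u_i$ belongs to $\mathcal O$, because the only player with a choice is indifferent.

- From $f_i$ we have $c_i=0$, and $c_{\bar\imath}$ takes every value in $\{3,4,\dots\}\cup\{\infty\}$.
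- From $u_i$ we have $c_{\bar\imath}=\infty$, and $c_i$ takes every value in $\{1,2,\dots\}\cup\{\infty\}$.

Vertices introduced below lie in no target unless stated otherwise.

### A gadget with large but finite costs

Let $z_0=e_3$. For $k\ge1$, let $i=1$ if $k$ is odd and $i=2$ if $k$ is even, and add three vertices.

| Vertex | Owner | Successors |
|---|---|---|
| $z_k$ | $\bar\imath$ | $z_{k-1},\ z_k'$ |
| $z_k'$ | $\bar\imath$ | $z_k',\ z_k''$ |
| $z_k''$ | $i$ | $z_{k-1},\ f_{\bar\imath},\ u_i$ |

**Lemma 7.** For every $L\ge0$, both $M_1(z_{2L})$ and $M_2(z_{2L})$ are integers, and both are at least $2^L$.

*Proof.* Both values at $z_0$ are 3. Suppose that $M_i(z_{k-1})=\alpha$ and $M_{\bar\imath}(z_{k-1})=\beta$ are integers, both at least 3. We show that
$$M_i(z_k)=\alpha+\beta+1,\qquad M_{\bar\imath}(z_k)=\beta+1.\tag{4}$$

We have $M_i(f_{\bar\imath})=M_i(u_i)=\infty$. So by (R), the outcomes from $z_k''$ are the paths $z_k''\rho$ with $\rho\in\mathcal O$ and $c_i(\rho)\le\alpha$. One of them is $z_k''u_i(u_i')^\omega$, which has $c_{\bar\imath}=\infty$.

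Consider the path $(z_k')^\omega$ and the paths $(z_k')^t\pi$ with $t\ge1$ and $\pi\in\mathcal O(z_k'')$. Together with $\mathcal O$ they form a self-enforcing set, because either deviation at $z_k'$ can be answered by a path with $c_{\bar\imath}=\infty$. They are therefore exactly the outcomes from $z_k'$, and $M_{\bar\imath}(z_k')=\infty$.

By (R), the outcomes from $z_k$ are the paths $z_k\rho$ with $\rho\in\mathcal O$ and $c_{\bar\imath}(\rho)\le\beta$. This bound is attained through $z_{k-1}$, which gives the second equation of (4).

Outcomes that move directly to $z_{k-1}$ have $c_i\le\alpha+1$. Every other outcome has the form $z_k(z_k')^tz_k''\rho$ with $t+1\le\beta$ and $c_i(\rho)\le\alpha$, so it has $c_i\le\alpha+\beta+1$. Equality is attained by taking $t=\beta-1$ and a path $\rho$ from $f_{\bar\imath}$ with $c_i(\rho)=\alpha$. This proves (4).

The players swap roles at each level, so two consecutive levels at least double $\min(M_1,M_2)$. ∎

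### The clause modules

Take a 3-CNF formula with $\nu$ variables and nonempty clauses indexed by $j\in\mathbb Z/m\mathbb Z$. By repeating a clause if necessary, assume that $m$ is even.

We use the prime encoding of Stockmeyer and Meyer [14]. Let $q_1,\dots,q_\nu$ be the first $\nu$ primes. An integer $N$ encodes the assignment in which variable $k$ is true exactly when $q_k\mid N$. Let $S_j$ be the set of integers whose assignment satisfies clause $j$. It is periodic modulo the product $Q_j$ of the at most three primes of that clause.

Let $L$ be least with $2^L\ge5+\prod_kq_k$. By the Chinese remainder theorem, if the formula is satisfiable then $\bigcap_jS_j$ contains some $N$ with $6\le N\le2^L$. If it is unsatisfiable, the intersection is empty. Build the gadget above up to $z=z_{2L}$.

For clause $j$, let $i=i_j$ be 1 if $j$ is even and 2 if $j$ is odd. Add the following vertices.

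| Vertex | Owner | Successors |
|---|---|---|
| $r_j$ | $\bar\imath$ | $e_1,\ r_j'$ |
| $r_j'$ | $i$ | $f_{\bar\imath},\ z,\ r_j''$ |
| $r_j''$ | $\bar\imath$ | $r_{j-1},\ y_{j,0}$ |
| $y_{j,t}$, $t\in\mathbb Z/Q_j\mathbb Z$ | $\bar\imath$ | $y_{j,t+1}$, and also $f_i$ if $t+4\in S_j$ |

Since $q_\nu=O(\nu\log\nu)$, the construction takes polynomial time. Put $R_j=M_{i_j}(r_j)$. Note that in module $j$ we have $\bar\imath=i_{j-1}$.

**Lemma 8.** The formula is satisfiable if and only if $R_0\ge6$.

*Proof.* Applying (R) at $r_j$ and at $r_j'$ gives, for $i=i_j$,
$$M_{\bar\imath}(r_j)\le2,\qquad R_j\le2+\min\bigl(M_i(z),M_i(r_j'')\bigr).\tag{5}$$
By Lemma 7, every $R_j$ is therefore an integer.

*Suppose that $R_0\ge6$.* Consider any $j$ with $R_j\ge6$, and let $i=i_j$. By (5), some outcome $r_j''\rho$ has $c_i(r_j''\rho)\ge R_j-2\ge4$. The path $\rho$ cannot start at $r_{j-1}$, because (5) for module $j-1$ gives $M_i(r_{j-1})\le2$. So $\rho$ starts at $y_{j,0}$.

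By (R), $c_{\bar\imath}(\rho)\le R_{j-1}$, which is finite. Hence $\rho$ leaves the cycle for $f_i$. It does so after $N_j-4$ steps along the cycle, for some $N_j\in S_j$. Then $c_i(r_j''\rho)=N_j-2$ and $c_{\bar\imath}(\rho)\ge N_j$. It follows that
$$R_j\le N_j\le R_{j-1}.$$
In particular $R_{j-1}\ge6$, so the argument can be repeated around the ring:
$$R_0\le N_0\le R_{m-1}\le N_{m-1}\le\dots\le R_1\le N_1\le R_0.$$
All these numbers are equal. So $R_0\in\bigcap_jS_j$, and the formula is satisfiable.

*Suppose that the formula is satisfiable.* Take $N\in\bigcap_jS_j$ with $6\le N\le2^L$.

In module $j$, with $i=i_j$, all paths from the vertices $y_{j,t}$ belong to $\mathcal O$. Indeed, together with $\mathcal O$ they form a self-enforcing set: a deviation by $\bar\imath$ on the cycle is answered by staying forever on the cycle or at $f_i$.

Now define
$$\rho^j=r_j\,r_j'\,f_{\bar\imath}^{\,N-4}\,e_2e_1e_0^\omega,\qquad \pi^j=r_j''\,y_{j,0}\,y_{j,1}\cdots y_{j,N-4}\,f_i\,e_2e_1e_0^\omega.$$
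The second path exists because $N\in S_j$. Their costs are
$$c_i(\rho^j)=N,\quad c_{\bar\imath}(\rho^j)=2,\qquad c_i(\pi^j)=N-2,\quad c_{\bar\imath}(\pi^j)=N+1.$$

We claim that $\mathcal O$, together with all the paths $\rho^j$ and $\pi^j$, is self-enforcing. Only deviations at $r_j$, $r_j'$ and $r_j''$ need checking, since all later suffixes belong to $\mathcal O$.

- At $r_j$, player $\bar\imath$ has remaining cost 2. Moving to $e_1$ also costs him 2.
- At $r_j'$, player $i$ has remaining cost $N-1$. A move to $r_j''$ is answered by $\pi^j$ and costs him $N-1$. A move to $z$ is answered by an outcome attaining $M_i(z)\ge2^L\ge N$.
- At $r_j''$, player $\bar\imath$ has remaining cost $N+1$. A move to $r_{j-1}$ is answered by $\rho^{j-1}$ and costs him $N+1$.

This proves the claim. By Lemma 1, $\rho^0\in\mathcal O$, so $R_0\ge N\ge6$. ∎

To finish, add an initial vertex $v_0$ owned by player 1, with successors $r_0$ and $g$. The new vertex $g$ lies in $F_2$ only and has the single successor $e_5$. The only play with $\mathrm{Cost}_2\le1$ is $v_0\,g\,e_5\cdots e_1e_0^\omega$. Its suffix from $g$ has $c_1=6$. By (R), this play is an SPE outcome exactly when $R_0\ge6$. By Lemma 8, this happens exactly when the formula is satisfiable, which proves Theorem B. ∎

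## 7. Negative cycles: proof of Theorem C

A *test graph* is a finite directed multigraph with edge labels in $\mathbb Z^3$, in which some vertices are marked with one index from $\{1,2,3\}$. It has two distinguished unmarked vertices $s$ and $t$. Along a walk from $s$, the *counter* $(\zeta_1,\zeta_2,\zeta_3)$ is the sum of the labels so far. A walk from $s$ to $t$ is *valid* if $\zeta_k\ge0$ at every visit to a vertex marked $k$, and all three coordinates are nonnegative at the end.

**Lemma 9.** It is undecidable whether a test graph has a valid walk.

*Proof.* Halting of two-counter machines started with empty counters is undecidable [15]. As in [15], encode counter values $\alpha,\beta$ by a single register $N=2^\alpha3^\beta$, initially 1. We simulate the machine by a nondeterministic program with two kinds of instruction:

- $\mathrm{add}(c)$ adds the integer $c$ to $N$;
- $\mathrm{mul}(P,Q)$ replaces $N$ by $PN/Q$ if $Q\mid N$, and blocks otherwise.

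For the counter encoded by $q\in\{2,3\}$, an increment is $\mathrm{mul}(q,1)$. A decrement, with its test for being nonzero, is $\mathrm{mul}(1,q)$. A zero test guesses $r\in\{1,\dots,q-1\}$ and executes $\mathrm{add}(-r)$, $\mathrm{mul}(q,q)$, $\mathrm{add}(r)$. The program has a halting run exactly when the machine halts, and $N\ge0$ throughout such a run.

In the test graph, $N$ is represented by the counter $(N,-N,0)$. Program locations are unmarked vertices. An edge labelled $(1,-1,0)$ leads from $s$ to the initial location. The halting location is $t$, and it has a self-loop labelled $(-1,1,0)$.

The instruction $\mathrm{add}(c)$ is an edge labelled $(c,-c,0)$. The instruction $\mathrm{mul}(P,Q)$ is a chain of zero-labelled edges through six new vertices:

1. a vertex with self-loop $(-1,0,1)$, then a vertex marked 1;
2. a vertex with self-loop $(-2,1,0)$, then a vertex marked 2;
3. a vertex with self-loop $(2Q+P,-P,-Q)$, then a vertex marked 3.

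Let $\delta_1,\delta_2,\delta_3$ be the three values tested during one traversal of this chain. Call the traversal *exact* if all three are zero. From $(N,-N,0)$, an exact traversal must be
$$(N,-N,0)\to(0,-N,N)\to(-2N,0,N)\to(PN/Q,-PN/Q,0).$$
It exists exactly when $N\ge0$ and $Q\mid N$. So a halting run gives a valid walk, using the loop at $t$ to bring the counter to zero.

For the converse, we show that every traversal in a valid walk is exact. The argument accumulates all errors in one linear form, in the spirit of the controlling counters of [16]. The three self-loops preserve, respectively,
$$2\zeta_1+2\zeta_2+2\zeta_3,\qquad \zeta_1+2\zeta_2+2\zeta_3,\qquad \zeta_1+\zeta_2+2\zeta_3.$$
Hence a traversal changes $\Sigma=\zeta_1+\zeta_2+\zeta_3$ into
$$2\Sigma-\delta_1-\delta_2-\delta_3.$$
All edges outside these chains preserve $\Sigma$, which starts at 0. In a valid walk every $\delta_k$ is nonnegative. So after the first inexact traversal, $\Sigma$ is negative at every program location. But a valid walk ends with $\Sigma\ge0$. Thus all its traversals are exact, and it describes a halting run. ∎

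**Proof of Theorem C.** Given a test graph, build a game with initial vertex $t$ as follows.

1. Reverse every edge and negate its label. Coordinate $k$ of the label is the weight for player $k$. Subdivide edges with unmarked vertices so that all weights lie in $\{-1,0,1\}$ and there are no parallel edges.
2. Add sinks $\top,\bot_0,\bot_1,\bot_2,\bot_3$ with self-loops of weight zero, and set $F_k=\{\top,\bot_k\}$. Add a vertex $s'$ marked 1, with edges $s\to s'\to\top$ of weight zero.
3. Give each vertex marked $k$ to player $k$. Subdivide each edge entering it, preserving the weights, with an unmarked vertex owned by another player. Assign the remaining vertices arbitrarily. Now no vertex owned by $k$ has a successor marked $k$.
4. Give every vertex other than the sinks an *exit* edge of weight zero. It leads to $\bot_k$ if the vertex is marked $k$, and to $\bot_0$ if it is unmarked.

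Plays that reach $\top$ correspond to reversed walks from $s$ to $t$. At each vertex of the test graph, the vector of remaining costs is the negative of the counter at that point of the walk.

Suppose that an SPE outcome has all costs at most 0. Then it reaches $\top$. At a vertex marked $k$, the remaining cost of player $k$ is at most 0, since otherwise he would profit by exiting. So the corresponding walk is valid.

Conversely, let $\rho$ be the play corresponding to a valid walk. Its costs are all at most 0. Let $\mathcal Q$ consist of $\rho$, the paths that exit immediately, and the paths that stay at a sink. Consider a deviation by player $k$ from a path of $\mathcal Q$.

- If he moves to a vertex other than a sink, that vertex is not marked $k$. Exiting immediately from it gives him cost $\infty$.
- If he moves to $\bot_0$, his cost is $\infty$.
- If he moves to $\bot_k$ or $\top$, he does so from a vertex marked $k$, at remaining cost 0. On every path of $\mathcal Q$, his remaining cost at such a vertex is already at most 0.

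So $\mathcal Q$ is self-enforcing, and $\rho$ is an SPE outcome by Lemma 1. Theorem C now follows from Lemma 9. ∎
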